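\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\U}{\mathtt{u}}
\newcommand{\F}{\mathtt{f}}
\newcommand{\D}{\mathtt{d}}
\newcommand{\A}{\mathtt{a}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}[2]{\langle #1\rangle_{#2}}

\title{Undecidable winning shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The winning shift $W(X)$ of a subshift $X$ records the positions at which a tree of words of $X$ can branch in all of its branches at once. Peltomäki and Salo proved that $W(X)$ is described by a finite automaton when $X$ is generated by a $k$-automatic or Pisot-automatic word, and they asked for an effective description when $X$ is generated by an arbitrary substitution.

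We show that this is impossible already for primitive marked substitutions on five letters: the scales at which $W(X)$ branches can encode any recursively enumerable set. Consequently, it is undecidable whether $W(X)$ contains a word with $111$ nonzero letters, the coding dimension of $W(X)$ is finite but cannot be computed or approximated, and for one fixed substitution $W(X)$ is not codable in any numeration system on a regular language with the radix order. We also relate the winning shifts of conjugate subshifts and obtain an uncomputable conjugacy invariant of primitive substitution subshifts.

\medskip
\noindent{\footnotesize\emph{Keywords}: winning shift, primitive substitution, undecidability, abstract numeration system, right special factor, topological conjugacy}
\end{abstract}

\section{Introduction}
Fix a set $X$ of words of length $n$ over an alphabet $A$ and a word $\alpha_1\dotsm\alpha_n$ over $\{0,\ldots,|A|-1\}$, the \emph{choice sequence}. Two players spell a word from left to right. In round $i$, Alice names $\alpha_i+1$ letters, and Bob decides which of them is written. The choice sequences for which Alice can force the outcome into $X$ form the \emph{winning set} $W(X)$. For instance, she wins with $101$ on $\{000,001,100,101\}$. On $\{000,001,100,110\}$ she wins with neither $101$ nor $110$: both first letters leave room for a second choice, but not in the same round. If $X$ is a subshift, then the game with infinitely many rounds defines a subshift $W(X)$, the \emph{winning shift} of $X$. It is \emph{hereditary}, that is, closed under decreasing letters.

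Winning shifts were defined by Salo and Törmä \cite{ST}, who showed that $X$ and $W(X)$ have the same factor complexity. The finite binary case had appeared as order shattering in \cite{ARS}. Peltomäki and Salo showed in \cite{PS19} that the winning shift of a marked uniform substitution has a substitutive structure. In \cite{PS22} they proved that if $X$ is generated by a word of sublinear factor complexity that is automatic in a numeration system with rational addition, then a finite automaton accepting the supports of the words of $W(X)$ can be constructed. In particular, one can compute the \emph{coding dimension} of $W(X)$, the largest sum of the letters of a word in $W(X)$. Their theorem covers uniform substitutions and, by \cite{CCDO}, irreducible Pisot substitutions. They suggested that the winning shift of every substitution should again be substitutive in some sense. They asked for a procedure computing a finite description of its words with a given sequence of nonzero letters, the natural candidate being an automaton in the Dumont--Thomas numeration system of the substitution \cite[Sect.~10]{PS22}.

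In this paper, we answer this in the negative. Our main result, Theorem~\ref{thm:main}, turns a recursively enumerable set $E$ into a primitive marked substitution on five letters and an integer $B$. Apart from the first $60$ and the last $50$, the nonzero letters of any word in the winning shift lie at positions $n$ with $\log_B n$ close to $2^g$ for some $g\in E$. Conversely, if $E$ is infinite, then every large $g\in E$ is attained in this way. It follows that the procedure asked for does not exist for any kind of description that can be tested for emptiness, and that the coding dimension is uncomputable (Corollary~\ref{cor:undecidable}). Moreover, for one fixed substitution there is no automaton at all, in the Dumont--Thomas system or in any other computable one (Corollary~\ref{cor:noncodable}). The examples are close to those of \cite{PS19}: they are marked, and the lengths of their iterates satisfy a linear recurrence of order two instead of one.

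It is also asked in \cite{PS22} whether the winning shifts of conjugate subshifts are related. We show that they agree up to thinning and a bounded translation (Theorem~\ref{thm:conjugacy}). We then prove that the least coding dimension in the conjugacy class of a primitive substitution subshift is uncomputable (Theorem~\ref{thm:invariant}). This contrasts with the decidability of conjugacy itself \cite{DL} and of many other properties of substitution subshifts \cite{BPR}.

The idea of the proof is as follows. The game compares the lengths of different words. Our lengths have the form $\mu Q^{2t}+\kappa Q^t$, so an equality of lengths links the digits number $t$ and $2t$ of a base-$Q$ expansion, which suffices to run a queue machine. That doubling leads to undecidability is an old observation \cite{Rob,Vil}, and two expansion rates were used to obtain undecidability results on self-affine sets by Jolivet and Kari \cite{JK}, following Dube. The main difficulty here is that primitivity puts every factor everywhere, so we must exclude all of Alice's strategies that do not come from a computation.

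\section{Preliminaries}
We index words from $0$ and write $\x[n,n')$ for the factor of $\x$ occupying the positions $n,\ldots,n'-1$. We think of the position $n$ as the place just before the letter $\x[n]$. A factor $w$ of $\x$ is \emph{right special} if it is followed in $\x$ by two different letters. Subshifts are over finite alphabets, and they are one-sided except in Section~\ref{sec:robust}.

A substitution $\sigma$ is \emph{primitive} if some power of it maps every letter to a word containing all letters. It is \emph{marked} if the images of the letters begin with distinct letters and end with distinct letters. A primitive substitution generates a minimal subshift $X_\sigma$ of sublinear factor complexity, that is, with $\mathcal{O}(n)$ factors of length $n$. The coding dimension of $W(X_\sigma)$ is therefore finite \cite[Prop.~6.1]{PS22}.

A subset of $\N$ is a \emph{branching set} of a subshift $X$ if its characteristic word is in $W(X)$. By heredity, these are exactly the supports of the words of $W(X)$, and a subset of a branching set is a branching set. Writing out Alice's strategy, we see that $\{n_1<\dots<n_m\}$ is a branching set if and only if there are points $x_v\in X$, $v\in\{0,1\}^m$, such that
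\begin{center}
$x_v$ and $x_{v'}$ first differ at position $n_i$ whenever $v$ and $v'$ first differ in their $i$th letter.
\end{center}
The same holds for infinite sets. We call such a family a \emph{strategy tree}. The words $x_v[0,n_i)$ are its \emph{nodes at the $i$th branching}. They are $2^{i-1}$ distinct right special words, and the tree continues each of them with two different letters.

Let $P_m(X)\subseteq\N^m$ be the set of increasing $m$-tuples that form a branching set. This is the set $P_{1^m}(W(X))$ of \cite{PS22}. An abstract numeration system $\mathcal{S}$ is given by a bijection $\mathrm{rep}_{\mathcal S}$ from $\N$ to a language, and we call it \emph{computable} if this map is computable. Regular languages with the radix order, and Dumont--Thomas systems \cite{DT} in particular, are computable. We need only one property of codability: if $W(X)$ is weakly $\mathcal{S}$-codable, then for each $m$ a finite automaton accepts the padded representations of the tuples in $P_m(X)$ \cite[Lemma~5.2]{PS22}.

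\section{Doubling Machines}
We use a machine that reads at time $2t$ what it wrote at time $t$.

\begin{definition}
A \emph{doubling machine} has states $1,\ldots,S-1$, symbols $0,\ldots,\Gamma-1$, an initial state $s_*$, an initial symbol $o_*\neq0$, and a transition map $\tau$ from (state, symbol) pairs to such pairs. We require that $\tau(1,r)=(1,0)$ for all $r$ and that the symbol in $\tau(s,r)$ is nonzero if $s\neq1$. The \emph{run from time $j\ge1$} is defined by $(s_{j+1},o_j)=(s_*,o_*)$ and, for $t>j$,
\[
r_t=\begin{cases}o_{t/2},&\text{if $t$ is even and $t/2\ge j$},\\0,&\text{otherwise},\end{cases}
\qquad (s_{t+1},o_t)=\tau(s_t,r_t).
\]
The run \emph{halts} if $s_t=1$ for some $t$.
\end{definition}

\begin{lemma}\label{lem:machine}
From an index of a recursively enumerable set $J$ of positive integers, one can construct a doubling machine whose run from time $j$ halts if and only if $j\in J$.
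\end{lemma}
\begin{proof}
Consider a deterministic queue machine which in each step removes the first symbol of its queue, appends one or two symbols, and changes state. These are the clockwise Turing machines of \cite{NW}, and they simulate Turing machines by storing the tape cyclically. Hence we can construct one that halts on the queue $\triangleright\,{\circ}^{j-1}$ if and only if $j\in J$.

The nonzero symbols of the doubling machine are the queue symbols and a padding symbol. It writes $\triangleright$ at time $j$ and then writes $\circ$ as long as it reads $0$. Thus it has written $\triangleright\,{\circ}^{j-1}$ when it reads $\triangleright$ at time $2j$. From this time on, whenever it reads a queue symbol, it performs one step of the queue machine. This happens only at even times $t$, so the symbols to be appended can be written at times $t$ and $t+1$. When it has nothing else to write, it writes padding, which it ignores on reading. Symbols are read in the order in which they were written, so the simulation is faithful. The machine enters state $1$ when the queue machine halts.
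\end{proof}

\section{The Substitution}\label{sec:substitution}
Until the end of Section~\ref{sec:converse}, we fix a recursively enumerable set $E$ of positive integers and an integer $M\ge1$. We let $J=\{2^g-1:g\in E\}$ and take the machine given by Lemma~\ref{lem:machine}. We identify a pair $(s,r)$ with the integer $h=s+Sr$, which we call a \emph{transition}, and in a run we put $h_t=s_t+Sr_t$. Set
\[
H=S\Gamma,\qquad N=2^M,\qquad q=100(H+N),\qquad Q=q^6,\qquad B=Q^2.
\]
All transitions satisfy $1\le h<H$. We separate information by placing it at different powers of $q$, and we recover it with the following fact, which is immediate by induction on $n$.

\begin{lemma}\label{lem:digits}
If a finite sum $\sum_{n\geq 0} c_nq^n$ with integer coefficients $|c_n|<q$ is divisible by $q^L$, then $c_n=0$ for all $n<L$.
\end{lemma}

\subsection{Weights}
The alphabet is $\{\U,\F,\D,\A_0,\A_1\}$, where the first three letters stand for up, flat and down. The \emph{weight} $\wt(w)=(\mu(w),\kappa(w))$ of a word is additive under concatenation, with
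\[
\wt(\U)=(1,1),\qquad \wt(\D)=(3,-1),\qquad \wt(\F)=\wt(\A_0)=\wt(\A_1)=(2,0).
\]
We call $\mu$ the \emph{width} and $\kappa$ the \emph{height}, and we picture a word as the path through the weights of its prefixes. Write $\ev{(\mu,\kappa)}{t}=\mu Q^{2t}+\kappa Q^t$. Our substitution will satisfy
\begin{equation}\label{eq:eigen}
\wt(\sigma(b))=(B\mu(b),\,Q\kappa(b))
\end{equation}
for all letters $b$. Since $2|w|=\mu(w)+\kappa(w)$, this gives
\begin{equation}\label{eq:length}
2|\sigma^t(w)|=\ev{\wt(w)}{t}\qquad\text{and}\qquad \tfrac12B^t\le|\sigma^t(b)|\le\tfrac32B^t
\end{equation}
for all words $w$, letters $b$, and $t\ge0$.

For a transition $h$ with $\tau(h)=(s',o)$, define
\[
V(h)=(qSo,\;qQs'-qh),\qquad V_*=(qSo_*,\;qQs_*),\qquad K=(q^4Q,\;-q^4).
\]
The vectors $V(h)$ and $V_*$ run the machine. The vector $K$ carries a number from time $t$ to time $2t+1$, as $\ev{K}{t}=q^4(Q^{2t+1}-Q^t)$.

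\begin{lemma}\label{lem:telescope}
For the run from time $j$ and for $t>j$, let $\Sigma_t=\ev{V_*}{j}+\sum_{j<i<t}\ev{V(h_i)}{i}$. Then
\[
\Sigma_t=qs_tQ^t+qS\sum_{j\le i<t\le 2i}o_iQ^{2i}.
\]
\end{lemma}
\begin{proof}
For $t=j+1$ this is the definition of $V_*$. Passing from $t$ to $t+1$ adds $qs_{t+1}Q^{t+1}+qSo_tQ^{2t}-qs_tQ^t-qSr_tQ^t$. The last term cancels the summand with $2i=t$ if there is one, and it is zero otherwise.
\end{proof}

\subsection{The Images of the Letters}
A \emph{bridge} is a word $\U^{\lambda_1}\F^{\lambda_2}\D^{\lambda_3}$ with $\lambda_1,\lambda_2,\lambda_3\ge1$, and $\F^{\lambda_2}$ is its \emph{plateau}. Let $(\mu,\kappa)$ and $(\mu',\kappa')$ be integer points such that
\begin{equation}\label{eq:room}
\mu\equiv\kappa \text{ and } \mu'\equiv\kappa'\pmod2,\qquad \mu'-\mu\ge\tfrac12q^3Q,\qquad|\kappa|,|\kappa'|\le\tfrac12q^2Q.
\end{equation}
For every integer $\zeta$ with $q^2Q<\zeta<q^2Q+Q$, a bridge leads from the first point to the second with its plateau at height $\zeta$, its \emph{summit}. Indeed, take $\lambda_1=\zeta-\kappa$ and $\lambda_3=\zeta-\kappa'$. Then $\mu'-\mu-\lambda_1-3\lambda_3$ is even and positive, and we let $\lambda_2$ be half of it. Different summits give different values of $\lambda_2$.

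For $0\le\ell<N$, write $\ell=2\delta+e$ with $e\in\{0,1\}$. We define below a bridge $G_\ell$ such that the word $R_\ell=\A_eG_\ell$ has weight
\begin{equation}\label{eq:R}
\wt(R_\ell)=(q^3Q,\;eq+\delta q^4).
\end{equation}
The image $\sigma(b)$ begins and ends with $b$ and has the total weight \eqref{eq:eigen}. In between, it contains the following \emph{pieces}.
\begin{itemize}
\item The images $\sigma(\U)$ and $\sigma(\D)$ have no pieces.
\item The image $\sigma(\F)$ has the pieces $\A_0$ and $\A_1$, preceded by prefixes of weights $(q^4Q,0)$ and $(2q^4Q,0)$.
\item For each $\ell<N$, the image $\sigma(\A_0)$ has the piece $R_\ell$ and the image $\sigma(\A_1)$ has the piece $R_\ell\D$. The prefix of $\sigma(\A_e)$ ending with this copy of $R_\ell$ has weight
\begin{equation}\label{eq:start}
((\ell+1)q^4Q,\;0)+eV_*.
\end{equation}
\item For each transition $h$ and each $0\le\delta<N$, the image $\sigma(\A_e)$ has a piece $\A_e$, called the \emph{mark} $(h,\delta)$. The prefix preceding it has weight
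\begin{equation}\label{eq:mark}
(hq^5Q,\;2h)+eV(h)+\delta K.
\end{equation}
\end{itemize}
Each gap between consecutive items, counting the first and the last letter as items, is filled with one bridge. We call these bridges \emph{ordinary}.

Let us check \eqref{eq:room}. All the prescribed weights have even coordinates, and every letter has $\mu\equiv\kappa\pmod2$. The pieces have width at most $q^3Q+3$, and they end at widths below $B/2$. In $\sigma(\A_e)$ the words $R_\ell$ come first, and then the marks in lexicographic order of $(h,\delta)$. In every image, consecutive pieces are at least $q^4Q/2$ apart, and they are at least as far from the first and the last letter. The heights at the ends of the pieces are at most $qQS+qH+2H+Nq^4+1\le q^2Q/2$ in absolute value. So \eqref{eq:room} holds for all gaps. It also holds for $G_\ell$, whose endpoints in $\sigma(\A_0)$ are fixed by \eqref{eq:R} and \eqref{eq:start}. We define $G_\ell$ there and use the same word in $\sigma(\A_1)$, where its summit is shifted by $qQs_*$, a multiple of $Q$.

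There are fewer than $Q/4$ bridges, counting each $G_\ell$ once. Choosing the summits one after another, each time avoiding at most two values for every earlier bridge, we ensure the following.
\begin{equation}\label{eq:generic}
\parbox{0.85\textwidth}{The summits are nonzero and pairwise distinct modulo $Q$, and the plateaus have pairwise distinct lengths.}
\end{equation}
This completes the definition of $\sigma$, which is clearly effective and marked. It is primitive because every image contains $\F$ and $\sigma(\F)$ contains all letters. Notice that the copy of $R_\ell$ is followed by $\U$ in $\sigma(\A_0)$ and by $\D$ in $\sigma(\A_1)$. Let $\x=\sigma^\omega(\F)$ and $X=X_\sigma$.

\subsection{Heights}
For each $t$, the equality $\x=\sigma^t(\x)$ cuts $\x$ into \emph{$t$-blocks}, and a \emph{block} is a $1$-block. A position is a \emph{$t$-cut} if a $t$-block begins there. We write $n^{(t)}$ for the index of the $t$-block containing the letter $\x[n]$. The \emph{height} of a position $n$ is $\kappa(\x[0,n))$ modulo $Q$. By \eqref{eq:eigen}, it depends only on the block containing $n$ and on the place of $n$ in it. The next lemma is read off from \eqref{eq:R}, \eqref{eq:start} and \eqref{eq:mark}.

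\begin{lemma}\label{lem:table}
Every occurrence of $\A_e$ in an image has height $\alpha-ehq-\delta q^4$ modulo $Q$, where
\[
(\alpha,h,\delta)=\begin{cases}
(2h,h,\delta)&\text{for the mark $(h,\delta)$ of $\sigma(\A_e)$},\\
(0,1,\delta)&\text{for the first letter of $R_{2\delta+e}$},\\
(0,0,0)&\text{in $\sigma(\F)$ and at the two ends of $\sigma(\A_e)$}.
\end{cases}
\]
\end{lemma}

A \emph{change} of a word is a position between two different letters. Every change of $\x$ is at one of the following places of its block $\sigma(b)$:
\begin{enumerate}[(C1)]
\item before the first letter, after the first letter, or before the last letter;
\item at an end of a plateau;
\item next to a letter $\A_0$ or $\A_1$ belonging to a piece;
\item at the end of a piece $R_\ell$ or $R_\ell\D$.
\end{enumerate}

\begin{lemma}\label{lem:few}
The five images have altogether at most $27$ places of types (C1)--(C3) with any given height modulo $Q$.
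\end{lemma}
\begin{proof}
There are $15$ places of type (C1). By \eqref{eq:generic}, the height determines at most one bridge, which occurs at most twice, so there are at most $4$ places of type (C2). By Lemmas~\ref{lem:table} and \ref{lem:digits}, the letters $\A_0$ and $\A_1$ in the pieces of a fixed image $\sigma(\A_e)$ have pairwise distinct heights. Together with the two pieces of $\sigma(\F)$, this leaves at most four letters and so $8$ places of type (C3).
\end{proof}

\section{From Halting Runs to Strategy Trees}
For $j\in J$, let $t(j)$ be the first time at which the run from $j$ is in state $1$. We say that $k\in J$ \emph{follows} $j$ if $k>2t(j)$. The next lemma uses one halting run to add one branching to a tree.

\begin{lemma}\label{lem:stage}
If $k$ follows $j$, then there is an integer $\Lambda\ge B^k$ with the following property. For all $\ell=2\delta+e<N$, the word $\sigma^k(R_\ell)$ has a suffix $\sigma^j(R_\delta)Z_\ell$ with $|Z_\ell|=\Lambda$, where $Z_\ell$ begins with $\sigma^j(\U)$ if $e=0$ and with $\sigma^j(\D)$ if $e=1$.
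\end{lemma}
\begin{proof}
Consider the run from time $j$, and let $T$ be the set of times $t$ with $j<t<k$ for which $t+1$ is a power of $2$. For $j<t<k$, let $p_t$ be the prefix of $\sigma(\A_e)$ preceding the mark $(h_t,\delta)$ if $t\in T$ and the mark $(h_t,0)$ otherwise. Let $p_j$ be the prefix of $\sigma(\A_e)$ ending with the copy of $R_\delta$ given by \eqref{eq:start}. Then $\sigma^k(\A_e)$ begins with $\sigma^{k-1}(p_{k-1})\dotsm\sigma^j(p_j)$, and this is followed by $\sigma^j(\U)$ if $e=0$ and by $\sigma^j(\D)$ if $e=1$. Define $Z_\ell$ by
\[
\sigma^k(R_\ell)=\sigma^{k-1}(p_{k-1})\dotsm\sigma^j(p_j)\,Z_\ell.
\]
It ends with $\sigma^k(G_\ell)$, so $|Z_\ell|\ge B^k$. By \eqref{eq:length}, \eqref{eq:R}, \eqref{eq:start} and \eqref{eq:mark},
\[
2|Z_\ell|=c+e\,(qQ^k-\Sigma_k)+\delta q^4\Bigl(Q^k-Q^{2j+1}-\sum_{t\in T}(Q^{2t+1}-Q^t)\Bigr),
\]
where $c$ does not depend on $\ell$. As $k>2t(j)$, we have $s_k=1$ and $o_i=0$ whenever $2i\ge k$. Hence $\Sigma_k=qQ^k$ by Lemma~\ref{lem:telescope}. Both $j+1$ and $k+1$ are powers of $2$, so iterating $t\mapsto2t+1$ leads from $j$ through the elements of $T$ to $k$. The last bracket therefore telescopes to zero, and $|Z_\ell|=c/2$ for all $\ell$.
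\end{proof}

\begin{proposition}\label{prp:tree}
Let $j_1,\ldots,j_M$ be elements of $J$, each following the previous one. Then $X$ has a strategy tree with branchings at positions $n_1<\dots<n_M$ such that $B^{j_i}\le n_i\le B^{j_i+1}$. Moreover, every node ends with $\sigma^{j_1}(\D)$, and its two continuations begin with $\sigma^{j_1}(\U)$ and $\sigma^{j_1}(\D)$.
\end{proposition}
\begin{proof}
Let $n_1=|\sigma^{j_1}(R_0)|$ and $n_{i+1}=n_i+\Lambda_i$, where $\Lambda_i$ is given by Lemma~\ref{lem:stage} for $j_i$ and $j_{i+1}$. For $v\in\{0,1\}^{i-1}$, let $[v]$ be the number with binary expansion $v$, and let $w_v$ be the suffix of length $n_i$ of $\sigma^{j_i}(R_{[v]})$. Since $[ve]=2[v]+e$, Lemma~\ref{lem:stage} shows by induction that these suffixes exist and that $w_{ve}=w_vZ_{[ve]}$, where $Z_{[ve]}$ begins with $\sigma^{j_i}(\U)$ or $\sigma^{j_i}(\D)$ according to $e$.

For $|v|=M-1$, the words $w_v\sigma^{j_M}(\U)$ and $w_v\sigma^{j_M}(\D)$ are factors of $\x$, because $R_{[v]}\U$ and $R_{[v]}\D$ are. Extending them to points of $X$ gives a strategy tree with nodes $w_v$. The bounds on $n_i$ follow from $\Lambda_{i-1}\ge B^{j_i}$, the inequalities $3\le|R_\ell|\le B/2$, and \eqref{eq:length}. For the last claim, note that $R_\ell$ ends with $\D$ and that $\sigma^t(b)$ begins and ends with $\sigma^{j_1}(b)$ for $t\ge j_1$.
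\end{proof}

\section{From Strategy Trees to Halting Runs}\label{sec:converse}
We now show that every deep strategy tree contains a halting run. First we attach a level to each right special factor. Then we prove that a certain equality of lengths forces a run to halt, and finally we find such an equality by counting nodes.

\subsection{Right Special Factors}
The desubstitution below is the usual one for marked substitutions; compare \cite{PS19}. Around the junction of blocks $\sigma(b)$ and $\sigma(b')$, the word $\x$ reads $\D\,b\,b'\,\U$. Thus a factor $\U\F^\lambda\D$ with $\lambda\ge1$ occurs only around a plateau, and by \eqref{eq:generic} the number $\lambda$ determines the bridge. Call a factor of $\x$ \emph{anchored} if it contains the word $\U\F^\lambda\D$ of an ordinary bridge.

Every block contains an ordinary bridge. Hence a factor that is not anchored contains no block, and it has length at most $3B$. Such a factor also has at most $7$ changes. Indeed, from the right end of one ordinary plateau to the left end of the next, both included, there are at most $7$ changes, the maximum being attained across a piece $R_\ell$ or $R_\ell\D$.

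\begin{lemma}\label{lem:level}
Every nonempty right special factor $w$ has a \emph{level} $j\ge0$ and a nonempty \emph{core} $\hat w$, which is not anchored, with the following properties.
\begin{enumerate}[(i)]
\item For every occurrence $w=\x[n,z)$, the position $z$ is a $j$-cut and $\hat w=\x[n^{(j)},z^{(j)})$. In particular, $w$ is a suffix of $\sigma^j(\hat w)$, the words $w$ and $\hat w$ end with the same letter, and $\x[z]=\x[z^{(j)}]$.
\item We have $\log_B|w|-\frac32\le j\le\log_B|w|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is not anchored, put $j=0$ and $\hat w=w$. Otherwise an ordinary plateau in $w$ determines the block containing it and its place in this block. A block is determined by its first letter and also by its last letter. Proceeding to the left and to the right, we see that $w$ determines all the blocks it meets and its place among them. If $w$ ended inside a block, then the next letter would be determined too. So every occurrence $\x[n,z)$ of $w$ ends at a $1$-cut, and $w'=\x[n^{(1)},z^{(1)})$ does not depend on the occurrence. The word $w'$ is nonempty and shorter than $w$. It is right special because $\x[z^{(1)}]=\x[z]$. We give $w$ the core of $w'$ and a level one greater than that of $w'$. Now (i) follows by induction.

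By \eqref{eq:length}, we have $|w|\le3B\cdot\frac32B^j\le B^{j+3/2}$. If $j\ge1$, then the word obtained after $j-1$ steps is anchored, so it has at least three letters, and $w$ ends with the $\sigma^{j-1}$-image of the last two. Thus $|w|\ge B^{j-1}$, which is also true for $j=0$.
\end{proof}

\begin{lemma}\label{lem:comb}
Every finite strategy tree of $X$ has a branch on which at most $8$ nonempty nodes have any given level.
\end{lemma}
\begin{proof}
At each nonempty node, continue with a letter different from the last letter of the node. Fix an occurrence in $\x$ of the last node of this branch. The earlier nodes are its prefixes. Let $w$ and $w'$ be nodes of the branch with the same level and with $|w|<|w'|$. By Lemma~\ref{lem:level}(i), the core of $w'$ begins with $\hat w$ followed by a letter different from the last letter of $\hat w$, so it has more changes than $\hat w$. A core has between $0$ and $7$ changes.
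\end{proof}

\subsection{Equal Lengths Force Halting}
\begin{proposition}\label{prp:rigid}
Let $4\le j<k$. For $e=0,1$, let $z_e$ be a $j$-cut and $y_e$ a $k$-cut such that
\[
0<y_0-z_0=y_1-z_1\le B^{k+3/2}.
\]
Suppose that, for some $\ell$ and for both $e$, the position $z_e^{(j)}$ lies in a block $\sigma(\A_e)$ at the end of the copy of $R_\ell$ given by \eqref{eq:start}. Then $j\in J$.
\end{proposition}
\begin{proof}
For $j\le t<k$, let $p_{e,t}$ be the part of the block containing $z_e^{(t)}$ that precedes this position. Let $T_e=\x[z_e^{(k)},y_e^{(k)})$. Expanding $z_e$ as in \cite{DT}, we get
\[
y_e-z_e=|\sigma^k(T_e)|-\sum_{t=j}^{k-1}|\sigma^t(p_{e,t})|.
\]
Put $\Delta_t=\wt(p_{1,t})-\wt(p_{0,t})$ and $(\mu^*,\kappa^*)=\wt(T_1)-\wt(T_0)$. By \eqref{eq:length},
\begin{equation}\label{eq:equal}
\sum_{t=j}^{k-1}\ev{\Delta_t}{t}=\mu^*Q^{2k}+\kappa^*Q^k.
\end{equation}
The $k$-blocks of all letters of $T_e$ but the first lie in $\x[z_e,y_e)$. Hence $|T_e|\le2Q^3+1$ and $|\kappa^*|\le5q^{18}$. By hypothesis, $\Delta_j=V_*$ and $\x[z_e^{(j+1)}]=\A_e$.

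Assume for a contradiction that the run from time $j$ does not halt. We claim that, for $j<t<k$,
\begin{equation}\label{eq:claim}
\x[z_e^{(t+1)}]=\A_e\ \text{ for } e=0,1\qquad\text{and}\qquad\Delta_t=V(h_t)+\eta_tK\ \text{ with }|\eta_t|<N.
\end{equation}
Suppose that this holds for all smaller values of $t$. Then $\x[z_e^{(t)}]=\A_e$, so $p_{e,t}$ precedes an occurrence of $\A_e$ in an image. Let $(\alpha^e,h^e,\delta^e)$ be the triple of this occurrence in Lemma~\ref{lem:table}. Reduce \eqref{eq:equal} modulo $Q^{t+1}$. The right side, the terms with index greater than $t$, and the width of $\Delta_t$ disappear, and we are left with
\[
\Sigma_t+q^4\sum_{j<i<t}\eta_i(Q^{2i+1}-Q^i)+\bigl(\alpha^1-\alpha^0-h^1q-(\delta^1-\delta^0)q^4\bigr)Q^t\equiv0\pmod{Q^{t+1}}.
\]
Substitute Lemma~\ref{lem:telescope} and $Q=q^6$, and collect the powers of $q$. The exponents coming from $\Sigma_t$ are congruent to $1$ modulo $6$, and those coming from the numbers $\eta_i$ and $\delta^e$ are congruent to $4$. All coefficients are at most $2(H+N)$ in absolute value, so Lemma~\ref{lem:digits} applies. The coefficients of $q^{6t}$ and $q^{6t+1}$ give
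\[
\alpha^0=\alpha^1\qquad\text{and}\qquad h^1=s_t+Sr_t=h_t.
\]
The run has not halted, so $h_t\ge s_t\ge2$. By Lemma~\ref{lem:table}, the occurrence of $\A_1$ is the mark $(h_t,\delta^1)$ of $\sigma(\A_1)$. Then $\alpha^0=2h_t$, so the occurrence of $\A_0$ is the mark $(h_t,\delta^0)$ of $\sigma(\A_0)$. By \eqref{eq:mark}, this proves \eqref{eq:claim} with $\eta_t=\delta^1-\delta^0$.

Now \eqref{eq:equal} modulo $Q^{2k}$ reads
\[
\Sigma_k+q^4\sum_{j<i<k}\eta_i(Q^{2i+1}-Q^i)-\kappa^*Q^k\equiv0\pmod{q^{12k}}.
\]
Write $\kappa^*=\sum_{n=0}^{18}c_nq^n$ with $|c_n|\le q/2$. After collecting the powers of $q$, all coefficients are again less than $q$ in absolute value. Consider the exponent $12k-11$. It is congruent to $1$ modulo $6$, and it is greater than $6k+18$ because $k\ge5$. Therefore the only contribution to it is the term $qSo_{k-1}Q^{2k-2}$ of $\Sigma_k$. Lemma~\ref{lem:digits} gives $o_{k-1}=0$. This is a contradiction, since a run that does not halt writes only nonzero symbols.
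\end{proof}

\subsection{Counting Nodes}
\begin{proposition}\label{prp:scales}
Let $\{n_1<\dots<n_m\}$ be a branching set of $X$, and let $60<i\le m-50$. Then there is $j\in J$ such that $j-1\le\log_Bn_i\le j+\frac32$.
\end{proposition}
\begin{proof}
Fix a strategy tree for this set, and let $k$ be the least level of a node at the last branching. By Lemma~\ref{lem:level}(ii), we have $n_m\le B^{k+3/2}$.

We first bound the levels at the $i$th branching using the branch of Lemma~\ref{lem:comb}. A nonempty node shorter than $B^{11/2}$ has one of the levels $0,\ldots,6$, so at most $57$ of the positions $n_1,\ldots,n_m$ are less than $B^{11/2}$. A node of length at least $n_mB^{-5/2}$ has its level in $[\log_Bn_m-4,\,\log_Bn_m+1]$, so at most $48$ of the positions are this large. Consequently,
\[
\tfrac{11}2\le\log_Bn_i<\log_Bn_m-\tfrac52.
\]
By Lemma~\ref{lem:level}(ii), the nodes at the $i$th branching have at most three different levels $j$, and all of them satisfy $4\le j<k$. It suffices to show that one of these levels is in $J$. There are $2^{i-1}>3\cdot136$ nodes, so it is enough to prove that at most $136$ of them have a given level $j\notin J$.

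Let $w$ be a node of level $j$ at the $i$th branching. For each of its two continuations, pick a node at the last branching that extends it and an occurrence $\x[n,y)$ of this node. Put $z=n+n_i$. Then $y$ is a $k$-cut, $z$ is a $j$-cut, and $y-z=n_m-n_i$. Call $z^{(j)}$ an \emph{exit} of $w$. The core $\hat w$ ends at both exits, and the letters following it there are different. In particular, at least one exit is a change of $\x$. By \eqref{eq:length}, we have
\[
2y\equiv0\qquad\text{and}\qquad 2z\equiv\kappa(\x[0,z^{(j)}))\,Q^j\pmod{Q^{j+1}}.
\]
As $y-z$ is fixed, \emph{all exits of all the nodes of level $j$ have the same height}. We distinguish three cases according to an exit of $w$ that is a change.

Suppose that this exit is of type (C1), (C2) or (C3). By Lemma~\ref{lem:few}, there are at most $27$ possibilities for its block and for the prefix $p$ of the block preceding it. The core contains no block, so it is a suffix of $\sigma(b)p$ for one of the five letters $b$. Then $w$ is the suffix of length $n_i$ of $\sigma^j(\sigma(b)p)$. This accounts for at most $135$ nodes.

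Suppose that the exit is of type (C4) and that $\hat w$ is a power of $\D$. Then $w$ is a suffix of a power of $\sigma^j(\D)$, which accounts for at most one node.

Otherwise the exit is of type (C4), and $\hat w$ ends with $\F\D^\lambda$, where the change from $\F$ to $\D$ is the right end of the plateau of some $G_\ell$. At the other exit, the same suffix of $\hat w$ gives a change from $\F$ to $\D$ of the same height. Such a change is either the right end of a plateau or a $1$-cut, and a $1$-cut has height $0$. By \eqref{eq:generic}, it is again the right end of the plateau of $G_\ell$. The two occurrences of $\hat w$ are followed by different letters, so one of these plateaus lies in a block $\sigma(\A_0)$ and the other in a block $\sigma(\A_1)$. After the plateau, these two blocks first differ immediately after $R_\ell$. Hence both exits are at the end of $R_\ell$. Proposition~\ref{prp:rigid} now yields $j\in J$, so this case does not occur for $j\notin J$.
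\end{proof}

\section{Undecidable Winning Shifts}
The two preceding sections combine into our main result.

\begin{theorem}\label{thm:main}
Given an index of a recursively enumerable set $E$ of positive integers and an integer $M\ge1$, one can construct a primitive marked substitution $\sigma$ on five letters and an integer $B$ with the following properties.
\begin{enumerate}[(i)]
\item If $(n_1,\ldots,n_m)\in P_m(X_\sigma)$ and $60<i\le m-50$, then $|\log_Bn_i-2^g|\le2$ for some $g\in E$.
\item If $E$ is infinite and $1\le i\le M$, then for all sufficiently large $g\in E$ there is $(n_1,\ldots,n_M)\in P_M(X_\sigma)$ such that $|\log_Bn_i-2^g|\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\sigma$ and $B$ from Section~\ref{sec:substitution}. Part (i) is Proposition~\ref{prp:scales}. For (ii), fix $j_1,\ldots,j_{i-1}$ in $J$, each following the previous one. If $g\in E$ is large, then we can continue this sequence with $j_i=2^g-1$. Since $J$ is infinite, we can continue it further up to $j_M$. Now apply Proposition~\ref{prp:tree}.
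\end{proof}

\begin{corollary}\label{cor:undecidable}
For primitive marked substitutions $\sigma$ on five letters, the following hold.
\begin{enumerate}[(i)]
\item It is undecidable whether $P_{111}(X_\sigma)$, the set of branching sets with $111$ elements, is empty.
\item For each $M>440$, no algorithm distinguishes the substitutions for which $W(X_\sigma)$ has coding dimension at most $440$ from those for which it has coding dimension at least $M$.
\item Whatever the function $f\colon\N\to\N$, no algorithm computes from $\sigma$ a number between $d$ and $f(d)$, where $d$ is the coding dimension of $W(X_\sigma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given a Turing machine, let $E$ be the set of all positive integers if the machine halts on the empty input and the empty set otherwise. An index of $E$ is computable from the machine. Apply Theorem~\ref{thm:main} with $M>440$. If the machine halts, then $X_\sigma$ has a branching set with $M$ elements. If it does not, then every branching set has at most $110$ elements. The letters of $W(X_\sigma)$ are at most $4$, so the coding dimension is then at most $440$. This proves (i) and (ii). For (iii), take $M$ greater than $f(0),\ldots,f(440)$.
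\end{proof}

Membership in $P_m(X_\sigma)$ is decidable, since the factors of $X_\sigma$ of each length can be listed. In this weak sense, $\sigma$ is itself a finite description of $P_m(X_\sigma)$. Corollary~\ref{cor:undecidable} rules out computing any description whose emptiness can be tested, such as a finite automaton or a pushdown automaton. Next we show that an automaton need not even exist.

\begin{corollary}\label{cor:noncodable}
There is a primitive marked substitution $\sigma$ on five letters such that a coordinate projection of $P_{111}(X_\sigma)$ is not recursive. Its winning shift is not weakly $\mathcal S$-codable for any computable abstract numeration system $\mathcal S$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $M=111$ and a nonrecursive set $E$. Let $Y$ be the projection of $P_{111}(X_\sigma)$ to the $61$st coordinate. For all large $g$, we have $g\in E$ if and only if $Y$ meets the interval $[B^{2^g-2},B^{2^g+2}]$. Hence $Y$ is not recursive. If $W(X_\sigma)$ were weakly $\mathcal S$-codable, then $\mathrm{rep}_{\mathcal S}(Y)$ would be regular, because projections of regular languages are regular. For a computable $\mathcal S$, this would make $Y$ recursive.
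\end{proof}

Two letters suffice if we allow morphic words, that is, images of fixed points under a morphism.

\begin{corollary}
Given a binary uniformly recurrent morphic word, it is undecidable whether the winning shift of its orbit closure has coding dimension at most $1000$.
\end{corollary}
\begin{proof}
Take $\sigma$ as in the proof of Corollary~\ref{cor:undecidable} with $M=1001$. Replace the five letters of $\x$ by the codewords $110^i10^{6-i}$, $1\le i\le5$, of length $9$. If the Turing machine halts, then the tree of Proposition~\ref{prp:tree} always branches between $\U$ and $\D$, so its image is a strategy tree with $M$ branchings.

Suppose that the machine does not halt, and consider a strategy tree of the binary subshift with $m>10$ branchings. A node at the $11$th branching has length at least $10$, so it contains $11$, which occurs only at the beginning of a codeword. All points extending this node are thus cut into codewords at the same positions. Among their $m-10$ branchings, keep one in each codeword that contains any. Decoding gives a strategy tree of $X_\sigma$ with at least $(m-10)/9$ branchings. Therefore $m\le10+9\cdot110=1000$.
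\end{proof}

\section{Robustness under Conjugacy}\label{sec:robust}
In this section, subshifts may be one-sided or two-sided. The winning shift of a two-sided subshift is that of the set of right halves of its points. Every conjugacy $\phi\colon X\to Y$ has a \emph{radius} $r\ge1$: for $n\ge r$, the letter $\phi(x)[n]$ is a fixed function of $x[n-r,n+r+1)$, and likewise for $\phi^{-1}$.

Let $(x_v)$ be a strategy tree of $X$ whose branching positions satisfy
\begin{equation}\label{eq:sparse}
n_1\ge2r\qquad\text{and}\qquad n_{i+1}-n_i>2r.
\end{equation}
Suppose that $v$ and $v'$ first differ in their $i$th letter. Then $\phi(x_v)$ and $\phi(x_{v'})$ agree on $[r,n_i-r)$ and differ somewhere in $[n_i-r,n_i+r]$. Their first difference from position $r$ on is therefore at $n_i+c$ with $|c|\le r$. The number $c$ is determined by the letters of $x_v$ and $x_{v'}$ in $[n_i-2r,n_i+2r]$. By \eqref{eq:sparse}, it depends only on the node at which $x_v$ and $x_{v'}$ separate, and we call it the \emph{color} of this node. If all nodes have color $c$, then the points $\phi(x_v)$, shifted by $r$, form a strategy tree of $Y$ with branchings at the positions $n_i+c-r$.

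A \emph{replica} of height $d$ in a binary tree is the image of $\{0,1\}^{<d}$ under a map that sends vertices of equal depth to vertices of equal depth, and sends the two children of each vertex to descendants of different children of its image. We use two Ramsey theorems. Pach, Solymosi and Tardos \cite[Thm.~2(i)]{PST} proved that for $k,d\ge2$ and $m>5dk\log_2k$, every $k$-coloring of $\{0,1\}^{<m}$ has a monochromatic replica of height $d$. By the Halpern--Läuchli theorem for one tree (see \cite[Ch.~3]{Tod}), every finite coloring of $\{0,1\}^*$ has a monochromatic replica of infinite height.

\begin{theorem}\label{thm:conjugacy}
Let $X$ and $Y$ be conjugate with radius $r$, and let $C=5(2r+1)^2\log_2(2r+1)$. Every branching set $I$ of $X$ has a subset $I'$ such that $I'-c$ is a branching set of $Y$ for some $c\in[0,2r]$, where $|I'|\ge|I|/C-3$ if $I$ is finite and $I'$ is infinite otherwise. In particular, having a countable winning shift and having a winning shift of finite coding dimension are conjugacy invariants.
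\end{theorem}
\begin{proof}
Discard the elements of $I$ below $2r$, and keep every $(2r+1)$th of the rest. The remaining set satisfies \eqref{eq:sparse}, and it has at least $(|I|-2r)/(2r+1)$ elements. Color the nodes of a strategy tree for it with the $2r+1$ colors above, and take a monochromatic replica. It is a strategy tree for a subset $I'$ of the required size, and $\phi$ maps it to a strategy tree of $Y$ as explained. If $|I|/C\le3$, then we may simply take $I'=\emptyset$.

For the last claim, note that $W(X)$ has finite coding dimension if and only if the branching sets have bounded size. By heredity, it is countable if and only if they are all finite.
\end{proof}

Let $\dim_*(X)$ be the least coding dimension of $W(Y)$ among the subshifts $Y$ conjugate to $X$. This is a conjugacy invariant, and it is finite for primitive substitutions.

\begin{theorem}\label{thm:invariant}
The invariant $\dim_*(X_\sigma)$ is not computable from a primitive marked substitution $\sigma$ on five letters. More precisely, parts (ii) and (iii) of Corollary~\ref{cor:undecidable} hold with $\dim_*(X_\sigma)$ in place of the coding dimension.
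\end{theorem}
\begin{proof}
Use the reduction of Corollary~\ref{cor:undecidable}. If the Turing machine does not halt, then $\dim_*(X_\sigma)\le440$. Suppose that it halts, and let $Y$ be conjugate to $X_\sigma$ with radius $r$. Apply Proposition~\ref{prp:tree} with $j_1$ so large that $B^{j_1}>4r$. The resulting tree satisfies \eqref{eq:sparse}. The same two words appear within distance $2r$ of every branching, so all nodes have the same color. Hence $Y$ has a branching set with $M$ elements, and $\dim_*(X_\sigma)\ge M$.
\end{proof}

\section{Open Problems}
Our construction uses three letters to join prescribed points and two letters to run the machine. It also depends on the integer eigenvalues $Q$ and $Q^2$, which allow lengths to be compared digit by digit.

\begin{question}
Is the coding dimension computable for primitive substitutions on two letters? Is it computable when the incidence matrix has an irreducible characteristic polynomial?
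\end{question}

Without primitivity, the coding dimension can be infinite, as an example of Cassaigne in \cite{PS22} shows. By Theorem~\ref{thm:conjugacy}, the next question is about conjugacy invariants.

\begin{question}
Given a fixed point of an arbitrary substitution, is it decidable whether its winning shift has finite coding dimension, or whether it is countable?
\end{question}

\begin{thebibliography}{99}
\bibitem{ARS} R. P. Anstee, L. Rónyai, A. Sali. Shattering news. \emph{Graphs Combin.} 18 (2002), 59--73.
\bibitem{BPR} M.-P. Béal, D. Perrin, A. Restivo. Decidable problems in substitution shifts. arXiv:2112.14499.
\bibitem{CCDO} O. Carton, J.-M. Couvreur, M. Delacourt, N. Ollinger. Linear recurrence sequence automata and the addition of abstract numeration systems. arXiv:2406.09868.
\bibitem{DT} J.-M. Dumont, A. Thomas. Systèmes de numération et fonctions fractales relatifs aux substitutions. \emph{Theoret. Comput. Sci.} 65 (1989), 153--169.
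\bibitem{DL} F. Durand, J. Leroy. Decidability of the isomorphism and the factorization between minimal substitution subshifts. \emph{Discrete Anal.} (2022). arXiv:1806.04891.
\bibitem{JK} T. Jolivet, J. Kari. Undecidable properties of self-affine sets and multi-tape automata. arXiv:1401.0705.
\bibitem{NW} T. Neary, D. Woods. Four small universal Turing machines. \emph{Fund. Inform.} 91 (2009), 123--144.
\bibitem{PST} J. Pach, J. Solymosi, G. Tardos. Remarks on a Ramsey theory for trees. \emph{Combinatorica} 32 (2012), 473--482.
\bibitem{PS19} J. Peltomäki, V. Salo. On winning shifts of marked uniform substitutions. \emph{RAIRO Theor. Inform. Appl.} 53 (2019), 51--66.
\bibitem{PS22} J. Peltomäki, V. Salo. Automatic winning shifts. arXiv:2106.07249.
\bibitem{Rob} R. M. Robinson. Restricted set-theoretical definitions in arithmetic. \emph{Proc. Amer. Math. Soc.} 9 (1958), 238--242.
\bibitem{ST} V. Salo, I. Törmä. Playing with subshifts. \emph{Fund. Inform.} 132 (2014), 131--152.
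\bibitem{Tod} S. Todorcevic. \emph{Introduction to Ramsey Spaces}. Annals of Mathematics Studies 174, Princeton University Press, 2010.
\bibitem{Vil} R. Villemaire. The theory of $\langle\N,+,V_k,V_l\rangle$ is undecidable. \emph{Theoret. Comput. Sci.} 106 (1992), 337--349.
\end{thebibliography}

\end{document}
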